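\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pc}{^\wedge_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
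\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Lim}{lim}

\title{Maps between classifying spaces of fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to homotopy all maps $B\E\to B\F$ between classifying spaces of saturated fusion systems, provided $\F$ is a fusion system over a $p$-group of nilpotency class $c$ with $p\geq 2c-1$. The source $\E$ is arbitrary. Every morphism of fusion systems $\E\to\F$ is then induced by a map which is unique up to homotopy, so that in this range the classifying space is a fully faithful functor. The bound on $c$ is optimal for every prime. If $\E$ comes from a group of Lie type over a large field of characteristic $p$, the same classification holds at all primes. The proofs rest on a linear bound for the Loewy lengths of composition factors of the homotopy groups of centralizers.
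\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system $\F$ over a finite $p$-group $S$ has a classifying space $B\F$, which comes with a map $\theta\colon BS\to B\F$. Broto, Levi and Oliver \cite{BLO2} defined $B\F$ as the $p$-completed nerve of a centric linking system. Such a linking system exists and is unique by a theorem of Chermak \cite{Ch}; see also \cite{O3,GL1}. Henke \cite{H1} proved that much more general linking systems give the same space. If $\F$ is the fusion system of a finite group $H$, then $B\F\simeq BH\pc$. The Martino--Priddy conjecture, proved by Oliver \cite{O1,O2}, says that the spaces $BH\pc$ are classified by their fusion systems.

\smallskip

Homotopy \emph{equivalences} between classifying spaces are well understood. The group of self-equivalences of $B\F$ is the outer automorphism group of the centric linking system \cite[Theorem~8.1]{BLO2}. This was extended to other object sets by Andersen, Oliver and Ventura \cite{AOV}, and in full generality by Henke \cite[Theorem~B]{H2}, whose argument extends homomorphisms between localities. Much less is known about maps which are not equivalences. Linking systems see only large subgroups of $S$, and a morphism of fusion systems need not send large subgroups to large subgroups. Whether morphisms of fusion systems induce maps of classifying spaces, and how to describe all such maps, is a basic problem of the subject; see \cite[Section~III.7]{AKO} and \cite{AO}.

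\smallskip

To state the problem, let $\E$ and $\F$ be saturated fusion systems over $T$ and $S$. Two homomorphisms $\rho,\rho'\colon P\to S$ are \emph{$\F$-conjugate} if $\rho'=\chi\rho$ for some $\chi\in\Hom_\F(\rho(P),S)$. A \emph{morphism} $\E\to\F$ is a homomorphism $\phi\colon T\to S$ such that $\phi\alpha$ is $\F$-conjugate to $\phi|_P$ for all $P\leq T$ and $\alpha\in\Hom_\E(P,T)$. Write $\Rep(\E,\F)$ for the set of $\F$-conjugacy classes of morphisms. Every map $f\colon B\E\to B\F$ satisfies $f\theta\simeq\theta B\phi$ for a morphism $\phi$ which is unique up to $\F$-conjugacy. This defines
\[\Res\colon [B\E,B\F]\longrightarrow\Rep(\E,\F).\]
The map $\Res$ is bijective if $\E$ is the fusion system of a $p$-group \cite[Corollary~4.5]{BLO2}. For general $\E$, Ragnarsson \cite{Ra} showed that every morphism induces a map of suspension spectra. Castellana and Libman \cite{CL} showed that it induces a map of spaces once $\F$ is replaced by a wreath product $\F\wr\Sigma_{p^m}$. Our first theorem needs neither modification, and it puts no condition on $\E$.

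\begin{mainthm}{A.1}\label{T:A1}
Let $\E$ and $\F$ be saturated fusion systems over finite $p$-groups $T$ and $S$. Suppose that the nilpotency class or the sectional rank of $S$ is at most $(p+1)/2$. Then $\Res\colon[B\E,B\F]\to\Rep(\E,\F)$ is a bijection.
\end{mainthm}

For finite groups $G$ and $H$, this is a version of the Martino--Priddy conjecture for arbitrary maps: if the Sylow $p$-subgroups of $H$ satisfy the hypothesis, then the maps $BG\pc\to BH\pc$ are classified by the fusion preserving homomorphisms between Sylow subgroups. The hypothesis holds for all groups of class two if $p$ is odd, and for $H=GL_d(p^a)$ if $p\geq 2d-3$. It also covers many exotic targets, such as those over $7^{1+2}$ and over a Sylow $7$-subgroup of $G_2(7)$ found in \cite{RV,PS}. Uniqueness makes the maps compatible with composition, which gives the following.

\begin{mainthm}{A.2}\label{T:A2}
Consider the category of saturated fusion systems over $p$-groups of class at most $(p+1)/2$, with morphism sets $\Rep(\E,\F)$. Then $\F\mapsto B\F$ extends to a fully faithful functor from this category to the homotopy category of spaces.
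\end{mainthm}

Both theorems follow from the more precise Theorem~\ref{T:Main}, which also takes the source into account. It has the following consequence, in which neither $p$ nor the class of $S$ is restricted.

\begin{mainthm}{B}\label{T:B}
Let $\mathbf{G}$ be a connected reductive group over $\mathbb{F}_q$, where $q=p^n$, and let $\E$ be the $p$-fusion system of $\mathbf{G}(\mathbb{F}_q)$. Let $\F$ be a saturated fusion system over a $p$-group whose class or sectional rank is at most $c$. If $n(p-1)\geq 2(c-1)$, then $\Res\colon[B\E,B\F]\to\Rep(\E,\F)$ is a bijection.
\end{mainthm}

For instance, if $n(p-1)\geq 2(d-2)$, then the homotopy classes of maps $B\mathbf{G}(\mathbb{F}_q)\pc\to BGL_d(p^a)\pc$ correspond to the isomorphism classes of $d$-dimensional $\mathbb{F}_{p^a}T$-modules which are stable under fusion. Our last theorem shows that $(p+1)/2$ is the exact threshold for the nilpotency class in Theorem~\ref{T:A1}.

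\begin{mainthm}{C}\label{T:C}
Let $p$ be any prime, and let $c$ be the least integer greater than $(p+1)/2$. There exist finite groups $G$ and $H$, where $H$ has Sylow $p$-subgroups of class $c$, and two maps $BG\pc\to BH\pc$ which are not homotopic but have the same image under $\Res$.
\end{mainthm}

For $p=2$ this is known, and is due to a rigid automorphism of the linking system of $A_6$ (cf.\ \cite{GL2}). For odd $p$, our two maps are distinguished by an iterated Whitehead product in dimension $(p+1)/2$. Theorem~\ref{T:C} concerns the injectivity of $\Res$. We do not determine the largest class for which $\Res$ is always surjective, and we do not claim that the bound on the sectional rank is optimal.

\smallskip

We use the obstruction theory of Wojtkowiak \cite{Wo} and of Jackowski, McClure and Oliver \cite{JMO}. The obstructions lie in the $i$-th and $(i+1)$-st higher limits of the groups $\pi_i(BC_\F(\phi(P)))$, where $P$ runs through the $\E$-centric subgroups. For an isomorphism $\phi$ only $\pi_1$ occurs. In general infinitely many of these homotopy groups are non-zero, and computing them is out of reach. The idea that higher limits vanish on modules of small Loewy length is due to Oliver \cite{O1,O2}. The new ingredient is Lemma~\ref{L:Key}. It shows, without computing the homotopy groups, that the Loewy lengths of their composition factors grow at most linearly in $i$, with slope $2(c-1)$. The Loewy length needed to support an $i$-th higher limit grows with slope $p-1$, and comparing the two slopes gives the threshold. We do not use the classification of finite simple groups.

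\smallskip

\emph{Organization of the paper.} Section~\ref{S:Back} collects the known results that we need. The bound on homotopy groups is proved in Section~\ref{S:Key}. From it we deduce Theorems~\ref{T:A1}, \ref{T:A2} and \ref{T:B} in Section~\ref{S:Maps}. Theorem~\ref{T:C} is proved in Section~\ref{S:Sharp}.

\section{Classifying spaces and homotopy limits}\label{S:Back}

Our terminology for fusion systems is that of \cite{AKO}, and maps are written on the left. Spaces are simplicial sets, replaced by Kan complexes where necessary. Homology and cohomology have coefficients in $\Fp$. A \emph{module} for a finite group $A$ is a finite abelian $p$-group with an action of $A$. Throughout, $\E$ and $\F$ are saturated fusion systems over $T$ and $S$, and $\OO=\OO(\E^c)$ is the orbit category of $\E$-centric subgroups.

\subsection{Classifying spaces}

\begin{theorem}\label{T:Facts}
Let $P$ be a finite $p$-group.
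\begin{itemize}
\item[(a)] The space $B\F$ is connected and $p$-complete, and its homotopy groups are finite $p$-groups.
\item[(b)] The assignment $\rho\mapsto\theta B\rho$ induces a bijection from the set of $\F$-conjugacy classes of homomorphisms $P\to S$ to $[BP,B\F]$.
\item[(c)] Let $\rho\colon P\to S$ have fully centralized image $R$, and set $D=C_S(R)$. There is a homotopy equivalence
\[BC_\F(R)\longrightarrow\Map(BP,B\F)_{\theta B\rho}\]
whose restriction to $BD$ is adjoint to $\theta B\mu$, where $\mu\colon D\times P\to S$ is given by $\mu(d,x)=d\rho(x)$.
\item[(d)] The map $\theta$ induces a surjection $S\to\pi_1(B\F)$. If $S_0$ is its kernel, then every lift of $\theta|_{BS_0}$ to the universal cover of $B\F$ is surjective in homology.
\item[(e)] There is a functor $\widetilde{B}$ from $\OO$ to spaces, lifting the homotopy functor $P\mapsto BP$, and a mod $p$ homology equivalence $\hocolim_\OO\widetilde{B}\to B\E$ which restricts to $\theta$ on $\widetilde{B}(T)$.
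\item[(f)] If $\F=\F_S(H)$ for a finite group $H$, then $B\F\simeq BH\pc$. For every $\rho\colon P\to H$, the natural map $BC_H(\rho(P))\pc\to\Map(BP,BH\pc)_{B\rho}$ is a homotopy equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
For (a) see \cite[Proposition~1.12]{BLO2} and \cite[Lemma~7.6]{CL}. Parts (b), (c) and (e) are Corollary~4.5, Theorem~6.3 and Proposition~2.2 of \cite{BLO2}. By \cite[Theorems~2.5 and 4.4]{BCGLO}, the group $S_0$ is the hyperfocal subgroup, and the universal cover is the classifying space of the subsystem $O^p(\F)$ over $S_0$. So (d) follows from the stable elements theorem \cite[Theorem~5.8]{BLO2}. Part (f) is \cite[Propositions~1.1 and 2.1]{BLO1}.
\end{proof}

Part (b), applied to $\E$ and to $\F$, shows that $\Res$ is well-defined. Given a morphism $\phi\colon\E\to\F$, let $X_\phi(P)$ be the component of $\Map(\widetilde{B}(P),B\F)$ corresponding to $\phi|_P$. Then $X_\phi$ is a diagram on $\OO^{\mathrm{op}}$. By (a), (b) and (c), its values are connected spaces whose homotopy groups are finite $p$-groups. By (a) and (e), the space $\Map(B\E,B\F)$ is the homotopy limit of the spaces $\Map(\widetilde{B}(P),B\F)$. Therefore
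\begin{equation}\label{E:Fibre}
\Res^{-1}([\phi])\cong\pi_0(\holim X_\phi).
\end{equation}

\subsection{Higher limits}

For a finite group $\Gamma$ and a $\Gamma$-module $M$, we denote by $\Lambda^*(\Gamma;M)$ the groups introduced in \cite{JMO}. A \emph{radical chain of length $k$} in $\Gamma$ is a chain of $p$-subgroups $1=Q_0<Q_1<\dots<Q_k$ such that
\[Q_j=O_p\bigl(N_\Gamma(Q_0)\cap\dots\cap N_\Gamma(Q_j)\bigr)\quad\text{for }0\leq j\leq k.\]

\begin{lemma}\label{L:Lambda}
The following hold:
\begin{itemize}
\item[(a)] Every functor $\Phi$ from $\OO^{\mathrm{op}}$ to finite abelian $p$-groups has a finite filtration with one quotient for each class of $\E$-centric subgroups $P$. The higher limits of this quotient are $\Lambda^*(\Out_\E(P);\Phi(P))$.
\item[(b)] Short exact sequences of $\Gamma$-modules induce long exact sequences of the groups $\Lambda^*(\Gamma;-)$. These groups vanish if $O_p(\Gamma)\neq 1$. For $\Fp\Gamma_i$-modules $M_i$, we have
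\[\Lambda^*(\Gamma_1\times\Gamma_2;M_1\otimes M_2)\cong\Lambda^*(\Gamma_1;M_1)\otimes\Lambda^*(\Gamma_2;M_2).\]
\item[(c)] If $\Gamma$ has a Sylow $p$-subgroup $U$ of order $p$, then $\Lambda^1(\Gamma;M)\cong M^{N_\Gamma(U)}/M^\Gamma$, and $\Lambda^k(\Gamma;M)=0$ for $k\neq 1$.
\item[(d)] If $M$ is an $\Fp\Gamma$-module and $\Lambda^k(\Gamma;M)\neq 0$ for some $k\geq 1$, then there is a radical chain $Q_0<\dots<Q_k$ in $\Gamma$ such that $M$ contains a copy of the free module $\Fp Q_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), filter $\Phi$ by conjugacy classes in order of size and apply \cite[Proposition~3.2]{BLO2}. For (b) and (c) see \cite[Propositions~6.1 and 6.2]{JMO}. Part (d) is due to Oliver \cite{O2}; see \cite[Lemma~III.5.27]{AKO}.
\end{proof}

\subsection{Homotopy limits}\label{SS:Tower}

Let $X$ be a connected space whose homotopy groups $\pi_i$ are finite $p$-groups. Using the action of $\pi_1$ on $\pi_i$, set
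\[\pi_{i,0}=\pi_i,\qquad\pi_{i,s+1}=[\pi_1,\pi_{i,s}](\pi_{i,s})^p,\qquad M_{i,s}(X)=\pi_{i,s}/\pi_{i,s+1}.\]
For fixed $i\geq 1$ we have $\pi_{i,s}=1$ for large $s$. Each $M_{i,s}(X)$ is an $\Fp$-vector space on which $\pi_1$ acts trivially. Hence $M_{i,s}$ is a functor on the unpointed homotopy category of such spaces. There is a functorial refinement of the Postnikov tower of $X$, with one step of \emph{type} $(i,s)$ and fibre $K(M_{i,s}(X),i)$ for each pair $(i,s)$.

Now let $X$ be a diagram of such spaces on $\OO^{\mathrm{op}}$. Order the pairs $(i,s)$ lexicographically, and omit those for which the functor $M_{i,s}X$ is zero. As $\OO$ is finite, only finitely many pairs remain for each $i$. Taking homotopy limits of the stages gives a tower of fibrations
\[*=Z_0\longleftarrow Z_1\longleftarrow Z_2\longleftarrow\cdots\]
with inverse limit $\holim X$, up to weak equivalence.

\begin{lemma}\label{L:Tower}
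Suppose that $Z_{r+1}\to Z_r$ has type $(i,s)$, and let $F$ be its fibre over some point.
\begin{itemize}
\item[(a)] If $\Lim^{i+1}M_{i,s}X=0$, then $F$ is non-empty.
\item[(b)] If $F$ has a base point, then $\pi_j(F)\cong\Lim^{i-j}M_{i,s}X$ for $0\leq j\leq i$, naturally in pointed diagrams. In particular, all fundamental groups of the spaces $Z_r$ are finite $p$-groups.
\item[(c)] If $\Lim^iM_{i,s}X=\Lim^{i+1}M_{i,s}X=0$ for all $(i,s)$, then $\holim X$ is non-empty and connected.
\end{itemize}
\end{lemma}

\begin{proof}
The space $F$ is the homotopy limit of a diagram of Eilenberg--MacLane spaces whose $i$-th homotopy groups form the functor $M_{i,s}X$. So (a) and (b) are the standard obstruction theory for homotopy limits; see \cite{Wo} and \cite[XI.7]{BK}. In (c), all fibres are non-empty and connected, and the maps $\pi_1(Z_{r+1})\to\pi_1(Z_r)$ are surjective. The assertion follows from the Milnor exact sequence \cite[IX.3]{BK}.
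\end{proof}

\section{A bound on homotopy groups}\label{S:Key}

We will apply the same estimate to two different measures of the size of a module, one in Section~\ref{S:Maps} and one in Section~\ref{S:Sharp}. We therefore formulate it axiomatically. The argument is a graded version of Serre's method of classes of abelian groups.

\subsection{Degree functions}

\begin{definition}
A \emph{degree function} for a finite group $A$ assigns to each isomorphism class of $A$-modules $M$ an integer $\deg M\geq 0$ such that the following hold:
\begin{itemize}
\item[(D1)] $\deg\Fp=0$, and $\deg M=\max\{\deg M',\deg M/M'\}$ for every submodule $M'$ of $M$.
\item[(D2)] $\deg M^*=\deg M$ and $\deg(M\otimes M')\leq\deg M+\deg M'$ for all $\Fp A$-modules $M$ and $M'$.
\end{itemize}
\end{definition}

In this subsection we fix a degree function for $A$ and an integer $h\geq 0$.

\begin{lemma}\label{L:pGroup}
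Let $A$ act on a finite $p$-group $D$. Suppose that $D$ has an $A$-invariant central series whose factors are elementary abelian of degree at most $h$. Then $\deg H_n(D)\leq nh$ for all $n$.
\end{lemma}

\begin{proof}
By (D2) we may work with cohomology. If $V$ is elementary abelian, then the algebra $H^*(V)$ is generated by $H^1(V)=V^*$ and its image under the Bockstein. So the assertion holds for the factors of the series. If $V$ is the first term of the series, then the spectral sequence of the central extension $V\to D\to D/V$ is $A$-equivariant with $E_2=H^*(D/V)\otimes H^*(V)$. The assertion follows by induction on the length of the series.
\end{proof}

\begin{lemma}\label{L:Key}
Let $A$ act on a simply connected space $Y$ whose homotopy groups are finite $p$-groups. If $\deg H_n(Y)\leq nh$ for all $n$, then
\[\deg\pi_n(Y)\leq 2(n-1)h\quad\text{for all }n\geq 2.\]
\end{lemma}

\begin{proof}
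Fix $n\geq 2$, and assume the assertion for $\pi_i=\pi_i(Y)$ whenever $2\leq i<n$. Call a graded $\Fp A$-module $L$ with $L^0=\Fp$ and $L^1=0$ \emph{small} if
\[\deg L^j\leq 2(j-1)h\ \text{ for }j\geq 2,\qquad\deg L^j\leq 2(j-2)h\ \text{ for }j\geq n.\]

\emph{Step 1:} A tensor product of small modules $L$ and $L'$ is small. Indeed, for $a,b\geq 2$, the summand $L^a\otimes L'^b$ has degree at most $2(a+b-2)h$. The remaining non-zero summands are components of $L$ or of $L'$.

\smallskip

\emph{Step 2:} We show that $L=H^*(K(\pi_i,i))$ is small for $2\leq i<n$. The modules $L^i=\Hom(\pi_i,\Fp)$ and $L^{i+1}=\Ext(\pi_i,\Fp)$ are duals of sections of $\pi_i$, so they have degree at most $2(i-1)h$. By the theorem of Cartan and Serre, the algebra $L$ is generated by their images under the Steenrod operations. These operations are $A$-linear. So $L$ is generated by submodules of degree at most $2(i-1)h$ lying in dimensions at least $i$.

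Consider a product of $r$ such submodules in dimension $j$. Then $j\geq ri$, so the product has degree at most $2r(i-1)h\leq 2(j-r)h$. This gives both required bounds if $r\geq 2$, and the first bound if $r=1$. If $r=1$ and $j\geq n$, then $i\leq j-1$, so the degree is at most $2(j-2)h$.

\smallskip

\emph{Step 3:} Let $Y'$ be the Postnikov section of $Y$ with homotopy groups $\pi_2,\dots,\pi_{n-1}$. The Serre spectral sequences of its Postnikov fibrations are $A$-equivariant and have untwisted coefficients. By Steps~1 and~2, the module $H^*(Y')$ is small. In particular, $\deg H_{n+1}(Y')\leq 2(n-1)h$. The relative Hurewicz theorem for $Y\to Y'$ gives an exact sequence of $A$-modules
\[H_{n+1}(Y')\longrightarrow\pi_n/p\pi_n\longrightarrow H_n(Y).\]
As $\deg H_n(Y)\leq nh\leq 2(n-1)h$, we get $\deg(\pi_n/p\pi_n)\leq 2(n-1)h$. Every $p^a\pi_n/p^{a+1}\pi_n$ is a quotient of $\pi_n/p\pi_n$, so the assertion follows from (D1).
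\end{proof}

\subsection{Heights}

\begin{definition}
Let $A$ be a finite group, and let $I$ be the augmentation ideal of $\Fp U$ for a Sylow $p$-subgroup $U$ of $A$. The \emph{height} $\hgt_A(M)$ of an $A$-module $M$ is the least $d\geq 0$ such that $I^{d+1}V=0$ for every composition factor $V$ of $M$.
\end{definition}

Thus $\hgt_A(M)+1$ bounds the Loewy length over $U$ of each composition factor of $M$ over $A$.

\begin{lemma}\label{L:Height}
The height is a degree function. If $A'\to A$ is a homomorphism and $M$ is an $A$-module, then $\hgt_{A'}(M)\leq\hgt_A(M)$, with equality if the homomorphism is surjective.
\end{lemma}

\begin{proof}
Axiom (D1) is clear. Duals have the same height since $I$ is invariant under $u\mapsto u^{-1}$. For $u\in U$ we have
\[(u-1)(v\otimes v')=(u-1)v\otimes uv'+v\otimes(u-1)v'.\]
Hence $I^d(V\otimes V')\subseteq\sum_{a+b=d}I^aV\otimes I^bV'$. Applying this to composition factors $V$ and $V'$ proves (D2). The last statement follows from Sylow's theorem, because every $A'$-composition factor of $M$ is a section of an $A$-composition factor.
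\end{proof}

For $Q\leq S$, the factors of a maximal series of $\Aut_\F(Q)$-invariant subgroups of $Q$ are simple $\Aut_\F(Q)$-modules. We call them the \emph{$\F$-chief factors} of $Q$.

\begin{definition}
Let $h(\F)$ be the maximum of $\hgt_{\Aut_\F(Q)}(V)$ over all $Q\leq S$ and all $\F$-chief factors $V$ of $Q$. If $S=1$, set $h(\F)=0$.
\end{definition}

\begin{lemma}\label{L:Class}
If the class or the sectional rank of $S$ is at most $c$, where $c\geq 1$, then $h(\F)\leq c-1$.
\end{lemma}

\begin{proof}
It suffices to consider $\F$-chief factors $V$ of fully normalized subgroups $Q$. Then $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$, so $I^cV$ is the $c$-fold commutator $[V,N_S(Q),\dots,N_S(Q)]$. This is trivial if $S$ has class at most $c$, and also if $\dim V\leq c$.
\end{proof}

\subsection{Homotopy groups of centralizers}

\begin{lemma}\label{L:Centralizer}
Let $\rho\colon P\to S$ be a homomorphism from a finite $p$-group. Let $\Gamma\leq\Aut(P)$ be such that $\rho\alpha$ is $\F$-conjugate to $\rho$ for all $\alpha\in\Gamma$. Let $\Gamma$ act on $X=\Map(BP,B\F)_{\theta B\rho}$ by $\alpha\cdot f=f\circ B\alpha^{-1}$, and set $h=h(\F)$. Then, for all $s$,
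\[\hgt_\Gamma M_{1,s}(X)\leq h\qquad\text{and}\qquad\hgt_\Gamma M_{i,s}(X)\leq 2(i-1)h\ \text{ for }i\geq 2.\]
\end{lemma}

\begin{proof}
Replacing $\rho$ by an $\F$-conjugate does not change $X$, so we may assume that $R=\rho(P)$ is fully centralized. Set $D=C_S(R)$ and $Q=RD$. Let $e\colon BD\to X$ be adjoint to $\theta B\mu$, with $\mu$ as in Theorem~\ref{T:Facts}(c).

\smallskip

\emph{Step 1:} We find a group which acts compatibly on $D$ and on $X$. Set
\[A=\{(\alpha,\beta)\in\Gamma\times\Aut_\F(Q)\colon\beta\rho=\rho\alpha\}.\]
If $\alpha\in\Gamma$, then $\rho\alpha=\chi\rho$ for some $\chi\in\Aut_\F(R)$. By the extension axiom, $\chi$ extends to some $\beta\in\Hom_\F(Q,S)$. Then $\beta(D)\leq C_S(R)=D$, so $(\alpha,\beta)\in A$. Hence $A\to\Gamma$ is surjective. The group $A$ acts on $X$ through $\alpha$ and on $D$ through $\beta$.

For $a=(\alpha,\beta)\in A$, the maps $a\circ e$ and $e\circ B\beta$ are adjoint to the maps induced by the homomorphisms
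\[(d,x)\mapsto d\,\rho(\alpha^{-1}(x))\qquad\text{and}\qquad(d,x)\mapsto\beta(d)\rho(x)\]
from $D\times P$ to $S$. The second is the composite of the first with $\beta$. So Theorem~\ref{T:Facts}(b) gives
\begin{equation}\label{E:Equiv}
a\circ e\simeq e\circ B\beta.
\end{equation}

Intersecting with a maximal $\Aut_\F(Q)$-invariant series of $Q$, we see that every $A$-invariant elementary abelian section of $Q$ is filtered by sections of $\F$-chief factors of $Q$. By Lemma~\ref{L:Height}, every such section has height at most $h$ over $A$.

\smallskip

\emph{Step 2:} We treat the case $i=1$. By Theorem~\ref{T:Facts}(c),(d), the map $e$ induces a surjection $D\to\pi_1(X)$, and hence surjections $M_{1,s}(BD)\to M_{1,s}(X)$. These are $A$-linear by \eqref{E:Equiv}. So Step~1 and Lemma~\ref{L:Height} give $\hgt_\Gamma M_{1,s}(X)\leq h$.

\smallskip

\emph{Step 3:} We pass to the universal cover $Y$ of $X$. Let $D_0$ be the kernel of $D\to\pi_1(X)$. It is $A$-invariant by \eqref{E:Equiv}. Choose a lift $\tilde{e}\colon BD_0\to Y$ of $e|_{BD_0}$. Let $\widehat{A}$ be the set of pairs $(a,\tilde{a})$, where $a=(\alpha,\beta)\in A$ and $\tilde{a}$ is an automorphism of $Y$ covering $a$ such that
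\[\tilde{a}\circ\tilde{e}\simeq\tilde{e}\circ B(\beta|_{D_0}).\]
This is a finite group, as $\pi_1(X)$ is finite. Moreover $\widehat{A}\to A$ is surjective. To see this, choose any $\tilde{a}$ covering $a$. By \eqref{E:Equiv}, the two sides of the displayed relation are lifts of homotopic maps from a connected space. So they become homotopic once $\tilde{a}$ is composed with a suitable deck transformation.

The map $\tilde{e}_*\colon H_n(D_0)\to H_n(Y)$ is $\widehat{A}$-linear, and it is surjective by Theorem~\ref{T:Facts}(c),(d). By Step~1 and Lemma~\ref{L:pGroup}, applied to the lower exponent-$p$ central series of $D_0$, we get $\hgt_{\widehat{A}}H_n(Y)\leq nh$. Hence $\hgt_{\widehat{A}}\pi_i(Y)\leq 2(i-1)h$ for $i\geq 2$ by Lemma~\ref{L:Key}. Finally, $M_{i,s}(X)$ is a section of the $\widehat{A}$-module $\pi_i(Y)$ on which $\widehat{A}$ acts through the surjection $\widehat{A}\to\Gamma$. The assertion follows from Lemma~\ref{L:Height}.
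\end{proof}

\section{Maps between classifying spaces}\label{S:Maps}

Here we prove Theorems~\ref{T:A1}, \ref{T:A2} and \ref{T:B}. The source enters only through the following condition.

\begin{definition}
Let $n\geq 1$. We call $\E$ \emph{$n$-thick} if $|Q_k|\geq p^{nk}$ for every $\E$-centric subgroup $P$ and every radical chain $Q_0<\dots<Q_k$ in $\Out_\E(P)$.
\end{definition}

Every saturated fusion system is $1$-thick.

\begin{lemma}\label{L:Lie}
If $\mathbf{G}$ is a connected reductive group over $\mathbb{F}_q$ with $q=p^n$, then the $p$-fusion system $\E$ of $G=\mathbf{G}(\mathbb{F}_q)$ is $n$-thick.
\end{lemma}

\begin{proof}
Let $P$ be $\E$-centric. Then $PC_G(P)=P\times C$ for a $p'$-group $C$, and $\Out_\E(P)=N_G(P)/PC$. Let $Q_0<\dots<Q_k$ be a radical chain in this group. Choose a Sylow $p$-subgroup $R_k$ of the preimage of $Q_k$ in $N_G(P)$, and let $R_j$ be the preimage of $Q_j$ in $R_k$. Then $R_0=P$ and $|R_k:P|=|Q_k|$.

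Set $N_j=N_G(R_0)\cap\dots\cap N_G(R_j)$. By the Frattini argument, $N_j$ maps onto the intersection of the normalizers of $Q_0,\dots,Q_j$. So $R_j\leq O_p(N_j)\leq R_jC$, which forces $R_j=O_p(N_j)$. Now apply the Borel--Tits theorem \cite{BT} to $G$, and then successively to the Levi quotients of $N_0,N_1,\dots$. It shows that each $R_j$ is the group of rational points of the unipotent radical of a parabolic subgroup of $\mathbf{G}$ defined over $\mathbb{F}_q$. Hence each $|R_j|$ is a power of $q$, and $|Q_k|\geq q^k$.
\end{proof}

\begin{lemma}\label{L:Vanish}
Let $\E$ be $n$-thick, let $k\geq 1$, and let $\Phi$ be a functor from $\OO^{\mathrm{op}}$ to finite abelian $p$-groups. If $\hgt_{\Out_\E(P)}\Phi(P)<kn(p-1)$ for all $\E$-centric $P$, then $\Lim^k\Phi=0$.
\end{lemma}

\begin{proof}
Suppose that $\Lim^k\Phi\neq 0$. By Lemma~\ref{L:Lambda}(a),(b), we have $\Lambda^k(\Out_\E(P);V)\neq 0$ for some $P$ and some composition factor $V$ of $\Phi(P)$. By Lemma~\ref{L:Lambda}(d), the module $V$ contains $\Fp Q$ for a subgroup $Q\leq\Out_\E(P)$ of order $p^r$ with $r\geq kn$. Choose $g_1,\dots,g_r\in Q$ such that $\langle g_1,\dots,g_j\rangle$ has order $p^j$ for every $j$. Then in $\Fp Q$ we have
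\[\prod_{j=1}^r(g_j-1)^{p-1}=\prod_{j=1}^r(1+g_j+\dots+g_j^{p-1})=\sum_{g\in Q}g\neq 0.\]
So $V$ has height at least $r(p-1)\geq kn(p-1)$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Main}
Suppose that $\E$ is $n$-thick and $2h(\F)\leq n(p-1)$. Then $\Res\colon[B\E,B\F]\to\Rep(\E,\F)$ is a bijection.
\end{theorem}

\begin{proof}
Fix a morphism $\phi\colon\E\to\F$ and set $h=h(\F)$. For every $\E$-centric $P$, Lemma~\ref{L:Centralizer} applies with $\rho=\phi|_P$ and $\Gamma=\Aut_\E(P)$. As $\widetilde{B}$ lifts $P\mapsto BP$, the action in that lemma induces the action of $\Out_\E(P)$ on $M_{i,s}(X_\phi(P))$. So the height of this module is at most $h<n(p-1)$ if $i=1$, and at most
\[2(i-1)h\leq(i-1)n(p-1)<in(p-1)\]
if $i\geq 2$. By Lemma~\ref{L:Vanish}, we have $\Lim^kM_{i,s}X_\phi=0$ for all $k\geq i$. Hence $\holim X_\phi$ is non-empty and connected by Lemma~\ref{L:Tower}(c). By \eqref{E:Fibre}, the class of $\phi$ has exactly one preimage under $\Res$.
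\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:A1} and \ref{T:B}]
Both follow from Theorem~\ref{T:Main} and Lemma~\ref{L:Class}. For Theorem~\ref{T:A1} take $n=1$, and for Theorem~\ref{T:B} use Lemma~\ref{L:Lie}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A2}]
Composition of morphisms is well-defined on conjugacy classes, and $\Res$ preserves composition and identities. By Theorem~\ref{T:A1}, the maps $\Res$ are bijective. Their inverses define the required functor.
\end{proof}

\begin{remark}
The maps provided by Theorem~\ref{T:A1} need not come from homomorphisms of linking localities in the sense of \cite{H2}. For $p\geq 5$, let $\E$ be the fusion system of $G=\Fp^2\rtimes SL_2(p)$, and let $\F$ be that of $H=\Fp\rtimes\Fp^\times$. The projection $T\to T/O_p(G)\cong\Fp$ is a non-trivial morphism $\E\to\F$. Every linking locality over $\E$ contains the perfect group $G$, while every linking locality over $\F$ is isomorphic to the solvable group $H$. So every homomorphism between them is trivial on $T$.
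\end{remark}

\section{Sharpness of the bound}\label{S:Sharp}

We now prove Theorem~\ref{T:C}. In the first three subsections $p$ is odd, and we set
\[m=(p-1)/2\qquad\text{and}\qquad k=m+1.\]

\subsection{The groups}

\begin{notation}
Let $V_0,\dots,V_m$ be $2$-dimensional vector spaces over $\Fp$. Set
\[\Gamma=\prod_{t=0}^mSL(V_t),\qquad V=\bigoplus_{t=0}^mV_t,\qquad G=V\rtimes\Gamma.\]
Let $U\cong\Fp^k$ be a Sylow $p$-subgroup of $\Gamma$, and set $T=VU$ and $\E=\F_T(G)$. Write $g\mapsto\bar{g}$ for the projection $G\to\Gamma$. Define $\Gamma$-modules
\[W_{2j-1}=W_{2j}=V_0\otimes\Sym^mV_j\quad(1\leq j\leq m),\qquad W=\bigoplus_{a=1}^{2m}W_a.\]
Let $K=U\rtimes(\Fp^\times)^k$, where the action is coordinatewise, and set
\[J=(W\times K\times K)\rtimes\langle\tau\rangle,\qquad H=J\rtimes G.\]
Here $\tau$ has order $2$, inverts $W$ and interchanges the two copies of $K$. The group $G$ acts on $W$ through $\Gamma$, and it centralizes $K\times K$ and $\tau$. Finally, set $S=(W\rtimes T)\times U\times U$ and $\F=\F_S(H)$.
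\end{notation}

The group $S$ is a Sylow $p$-subgroup of $H$. As $U$ is abelian and $W$ has Loewy length $m+2$ over $U$, the class of $S$ is $m+2=(p+3)/2$. Define
\[\phi\colon T\longrightarrow S,\qquad\phi(x)=(\bar{x},1)\cdot x,\]
where $(\bar{x},1)\in K\times K$. By Burnside's fusion theorem, every conjugation in $\Gamma$ between subgroups of $U$ is induced by $N_\Gamma(U)$, and hence by an element of $K$. So $\phi$ is a morphism from $\E$ to the fusion system of the subgroup $H_0=(K\times 1)\times G$ of $H$, and thus to $\F$.

Let $\Theta=\{\pm 1\}^{2m}$ act on $H$, with the $a$-th factor scaling $W_a$ and with trivial action on $K\times K$, $\tau$ and $G$. Every character of $\Theta$ is a product of distinct coordinate characters. For a $\Theta$-module $M$, let $\deg M$ be the largest number of factors in a character occurring in $M$, with $\deg 0=0$. This is a degree function, and $\deg W=1$. Let $\varepsilon$ be the product of all $2m$ coordinate characters, and let $M^\varepsilon$ be the corresponding summand of $M$. Then
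\begin{equation}\label{E:eps}
M^\varepsilon=0\quad\text{whenever}\quad\deg M<2m.
\end{equation}

\subsection{An iterated Whitehead product}

Set $Y=B(W\rtimes\langle\tau\rangle)\pc$. This is a simply connected space with a pointed action of $\Gamma\times\Theta$.

\begin{lemma}\label{L:Whitehead}
The $\Gamma\times\Theta$-module $W_1\otimes\dots\otimes W_{2m}$ embeds in $\pi_k(Y)/p\pi_k(Y)$.
\end{lemma}

\begin{proof}
Write $H_n=H_n(Y)$. We have $H^*(Y)=H^*(W)^\tau$, so $\deg H_n\leq n$ by Lemma~\ref{L:pGroup}, and $H^2(Y)$ is the exterior square of $W^*$. We identify
\[\pi_2(Y)/p\pi_2(Y)=H_2=H_1(\Omega Y)\]
with the space of alternating tensors in $W\otimes W$. Thus $H_2^{\otimes m}\subseteq W^{\otimes 2m}$. Let $\nu\colon H_2^{\otimes m}\to H_m(\Omega Y)$ be the Pontryagin product.

\smallskip

\emph{Step 1:} We show that $(\ker\nu)^\varepsilon$ is contained in the span of those tensors which are antisymmetric in positions $2j,2j+1$ for some $1\leq j<m$.

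Filter Adams' cobar construction \cite{Ad} by word length. This gives a $\Theta$-equivariant spectral sequence converging to $H_*(\Omega Y)$. In word length $r$ its $E^1$-term is $\widetilde{H}_*(Y)^{\otimes r}$, with dimensions lowered by $r$. The differential $d^u$ raises word length by $u$, and $d^1$ is induced by the reduced coproduct. In total dimension $m$ the largest word length is $m$, and the corresponding edge homomorphism is $\nu$, up to sign. So $\ker\nu$ is built up from the images of the differentials ending in $H_2^{\otimes m}$.

The source of such a differential $d^u$ is a section of the part of $\widetilde{H}_*(Y)^{\otimes(m-u)}$ of unshifted dimension $2m+1-u$. For $u\geq 2$, it has zero $\varepsilon$-part by \eqref{E:eps}. For $u=1$, the source is a sum of tensor products in which all factors are $H_2$, except for one factor $H_4$ or two factors $H_3$. In the second case $d^1$ vanishes, as $H_1=0$. The reduced coproduct of $z\in H_4$, viewed in $W^{\otimes 4}$, is the form
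\[(\xi_1,\xi_2,\xi_3,\xi_4)\longmapsto\langle\xi_1\xi_2\xi_3\xi_4,z\rangle\qquad(\xi_i\in W^*=H^1(W)).\]
It is antisymmetric in its two middle positions. This proves the claim.

\smallskip

\emph{Step 2:} Let $\sigma_j$ interchange positions $2j$ and $2j+1$ in $W^{\otimes 2m}$, and let $\mathrm{pr}$ be the projection onto the summand $W_1\otimes\dots\otimes W_{2m}$. Set
\[\lambda=\mathrm{pr}\circ(1+\sigma_1)\cdots(1+\sigma_{m-1}).\]
As the $\sigma_j$ commute, Step~1 shows that $\lambda$ vanishes on $(\ker\nu)^\varepsilon$.

Given $w_a\in W_a$ for $1\leq a\leq 2m$, set
\[x_j=w_{2j-1}\otimes w_{2j}-w_{2j}\otimes w_{2j-1}\in H_2.\]
Let $\gamma$ be a permutation of $\{1,\dots,m\}$, and expand $x_{\gamma(1)}\otimes\dots\otimes x_{\gamma(m)}$ into pure tensors. A term can contribute to $\lambda$ only if $w_1$ is in position $1$, and $w_{2j}$ and $w_{2j+1}$ occupy positions $2j$ and $2j+1$ in some order for every $j<m$. Since $w_1$ is in position $1$, the vector $w_2$ is in position $2$. Then $w_3$ is in position $3$, so $w_4$ is in position $4$, and so on. Hence
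\[\lambda(x_{\gamma(1)}\otimes\dots\otimes x_{\gamma(m)})=\begin{cases}w_1\otimes\dots\otimes w_{2m}&\text{if }\gamma=1,\\0&\text{otherwise.}\end{cases}\]

\smallskip

\emph{Step 3:} Whitehead products are multilinear and natural. So
\[w_1\otimes\dots\otimes w_{2m}\longmapsto[\dots[[x_1,x_2],x_3],\dots,x_m]\]
defines a $\Gamma\times\Theta$-linear map $\omega\colon W_1\otimes\dots\otimes W_{2m}\to\pi_k(Y)/p\pi_k(Y)$. By Samelson's theorem \cite{Sa}, its composite with the Hurewicz map to $H_m(\Omega Y)$ is $\pm\nu\hat{\omega}$, where $\hat{\omega}$ is the corresponding iterated graded commutator in $H_2^{\otimes m}$. The word $x_1\otimes\dots\otimes x_m$ has coefficient $1$ in this commutator, so $\lambda\hat{\omega}$ is the identity by Step~2. If $\omega(w)=0$, then $\hat{\omega}(w)\in(\ker\nu)^\varepsilon$, and thus $w=\lambda\hat{\omega}(w)=0$. Hence $\omega$ is injective.
\end{proof}

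\subsection{The obstruction groups}

We use the model $B\F=BH\pc$. As $\Theta$ centralizes $\phi(T)$, it acts on the diagram $X=X_\phi$, and hence on the functors $M_{i,s}=M_{i,s}X$.

\begin{lemma}\label{L:Obstruction}
The following hold:
\begin{itemize}
\item[(a)] $\Lim^jM_{i,s}=0$ for all $(i,s)$ and all $j>k$.
\item[(b)] $\Lim^*M_{i,s}^\varepsilon=0$ whenever $i<k$.
\item[(c)] $\Lim^kM_{k,0}^\varepsilon\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $V$ is normal in $\E$, every $\E$-centric subgroup $P$ with $O_p(\Out_\E(P))=1$ contains $V$ \cite[Proposition~I.4.5]{AKO}. By Lemma~\ref{L:Lambda}(a),(b), only the subgroups $P=VR$ with $R\leq U$ contribute to higher limits. For these, the Sylow $p$-subgroups of $\Out_\E(P)$ have order at most $p^k$. So (a) follows from Lemma~\ref{L:Lambda}(d).

We compute $X(P)$ using Theorem~\ref{T:Facts}(f). We have $C_H(V)=V\times J$. If $1\neq r\in R$, then no element of $K\wr\langle\tau\rangle$ outside $K\times K$ centralizes $(r,1)$. So for $R\neq 1$ we get
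\[C_H(\phi(P))=V^R\times W^R\times C_K(R)\times K.\]
In this case $\deg\pi_1(X(P))\leq 1$, and $\Theta$ acts trivially on $\pi_i(X(P))$ for $i\geq 2$. By \eqref{E:eps},
\begin{equation}\label{E:Upper}
M_{i,s}^\varepsilon(P)=0\quad\text{for all }(i,s)\text{ if }V<P\leq T.
\end{equation}

For $P=V$ we have $X(V)\simeq BV\times BJ\pc$. Under this equivalence, $\Out_\E(V)=\Gamma$ acts up to homotopy by conjugation on $V\times J$. The group $\Theta$ acts trivially on $V$. As $J=O^p(J)$, the space $BJ\pc$ is simply connected. Its homology is a quotient of $H_*(W\times U\times U)$. By Lemmas~\ref{L:pGroup} and \ref{L:Key} with $h=1$, we get
\[\deg\pi_i(BJ\pc)\leq 2(i-1)<2m\quad\text{for }2\leq i<k.\]
So $M_{i,s}^\varepsilon(V)=0$ for $i<k$. Together with \eqref{E:Upper}, this proves (b).

By \eqref{E:Upper} we also have $\Lim^kM_{k,0}^\varepsilon\cong\Lambda^k(\Gamma;M_{k,0}^\varepsilon(V))$. The group $W\rtimes\langle\tau\rangle$ is a $\Gamma\times\Theta$-equivariant retract of $J$. So by Lemma~\ref{L:Whitehead}, the module $M_{k,0}^\varepsilon(V)$ contains
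\[W_1\otimes\dots\otimes W_{2m}\cong V_0^{\otimes 2m}\otimes\bigotimes_{j=1}^m(\Sym^mV_j)^{\otimes 2}.\]
As $2m=p-1$, multiplication maps this module onto the Steinberg module $\mathrm{St}=\bigotimes_{t=0}^m\Sym^{p-1}V_t$.

The simple $\Fp\Gamma$-modules are the modules $\bigotimes_t\Sym^{a_t}V_t$ with $0\leq a_t\leq p-1$. By Lemma~\ref{L:Lambda}(c), the groups $\Lambda^*(SL(V_t);\Sym^{a_t}V_t)$ are concentrated in degree $1$, and they are non-zero if $a_t=p-1$. By Lemma~\ref{L:Lambda}(b), it follows that $\Lambda^j(\Gamma;-)=0$ for $j\neq k$ and that $\Lambda^k(\Gamma;\mathrm{St})\neq 0$. So $\Lambda^k(\Gamma;-)$ is exact, and it is non-zero on every module having $\mathrm{St}$ as a composition factor. This proves (c).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let $p$ be odd, and keep the above notation. By \eqref{E:Fibre}, we need to show that $Z=\holim X$ has at least two components. The Sylow $p$-subgroups of $H_0$ have class $2$, so Theorem~\ref{T:A1} realizes $\phi$ by a map $B\E\to(BH_0)\pc$. As $\Theta$ centralizes $H_0$, this gives a $\Theta$-fixed point of $Z$. The tower $(Z_r)$ of Subsection~\ref{SS:Tower} is thus a tower of pointed $\Theta$-spaces.

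Let $Z_{r+1}\to Z_r$ be the step of type $(k,0)$. By Lemmas~\ref{L:Obstruction}(a) and \ref{L:Tower}(a), all later steps are surjective fibrations. So $\pi_0(Z)\to\pi_0(Z_{r+1})$ is surjective, and it suffices to show that $Z_{r+1}$ is not connected.

Assume that it is connected, and set $\Pi=\pi_1(Z_r)$, a finite $p$-group. By Lemma~\ref{L:Tower}(b), the connecting map is a $\Theta$-equivariant surjection
\[\partial\colon\Pi\longrightarrow\Lim^kM_{k,0}.\]
Its fibres are cosets of a subgroup of $\Pi$, so they have odd cardinality. By Lemma~\ref{L:Obstruction}(c), we may choose $0\neq y\in\Lim^kM_{k,0}^\varepsilon$. The $2$-group $\Theta_0=\ker\varepsilon$ fixes $y$, and so it fixes some $x\in\partial^{-1}(y)$.

All earlier steps have type $(i,s)$ with $i<k$. By Lemma~\ref{L:Tower}(b), the group $\Pi$ has a $\Theta$-invariant series whose factors are sections of the groups $\Lim^{i-1}M_{i,s}$ with $i<k$. By Lemma~\ref{L:Obstruction}(b), the character $\varepsilon$ does not occur in these factors. Hence $\Theta$ acts trivially on the factors of the induced series of $C_\Pi(\Theta_0)$. By coprime action, $\Theta$ centralizes $C_\Pi(\Theta_0)$. So $\Theta$ fixes $x$, and therefore also $y=\partial(x)$. This contradicts the choice of $y$, and proves the theorem for odd $p$.

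\smallskip

For completeness we recall the case $p=2$. Take $G=H=A_6$, with Sylow subgroup $S\cong D_8$, and let $\phi$ be the identity. Then $X_\phi(P)\simeq BZ(P)$ for centric $P$. As in Lemma~\ref{L:Tower}(b), the components of $\holim X_\phi$ correspond to the elements of $\Lim^1\mathcal{Z}$, where $\mathcal{Z}(P)=Z(P)$. The centric radical subgroups are $S$, with trivial outer automizer, and two non-conjugate four-groups, with automizer $\Sigma_3$. In the filtration of Lemma~\ref{L:Lambda}(a), the group $S$ contributes $\mathbb{Z}/2$ in degree $0$. By Lemma~\ref{L:Lambda}(c), each four-group contributes $\mathbb{Z}/2$ in degree $1$. Hence $|\Lim^1\mathcal{Z}|=2\,|\Lim^0\mathcal{Z}|>1$, and the assertion follows from \eqref{E:Fibre}.
\end{proof}

\end{document}
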